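\documentclass[12pt]{iopart}
\usepackage{iopams,amsthm}
\eqnobysec
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ia}{\mathfrak{a}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Infinitely many Killing tensors]{Gravitational plane waves with irreducible Killing tensors of infinitely many ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit four-dimensional Lorentzian vacuum spacetimes whose algebra of Killing tensors is not finitely generated. Each of them therefore carries irreducible Killing tensors of infinitely many ranks. One example is the Penrose limit of the Schwarzschild singularity and another is a geodesically complete pulse on $\mathbb{R}^4$. The tensors are built from ladder integrals with commensurate steps, by repeated division by a conserved momentum. For the linearly polarized scale-invariant vacuum waves, finite generation fails exactly when the exponents of the geodesic equation are rational.
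\end{abstract}

\section{Introduction}
Killing tensors play the same role for a spacetime as higher-order integrals of motion do for a superintegrable Hamiltonian. In this paper, a method from the theory of superintegrable systems is used to show that a single solution of the vacuum Einstein equations in four dimensions can have infinitely many such symmetries, none of which is a polynomial in those of lower rank.

A Killing tensor of rank $N$ of a metric $g$ is identified here with a homogeneous polynomial of degree $N$ in the momenta which Poisson commutes with
\be H=g^{\mu\nu}p_\mu p_\nu.\ee
The Killing tensors form a graded commutative algebra $\KK$, and those of a given rank form a finite-dimensional space. A Killing tensor is called irreducible if it is not a polynomial in Killing tensors of lower rank. Thus $\KK$ is finitely generated if and only if irreducible tensors occur in finitely many ranks. This property is unaffected by complexification, so we allow complex coefficients.

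In constant curvature, $\KK$ is generated by the Killing vectors \cite{Thompson}, while the Kerr metric has an irreducible tensor of rank two \cite{Carter}. Spacetimes with irreducible tensors of ranks three and four were constructed in \cite{GHKW}, and towers of growing rank in \cite{GOKK}, but these are not vacuum solutions. Cariglia and Galajinsky \cite{CG} took up the question of whether vacuum solutions can have higher rank Killing tensors. They obtained ranks three and four in signature $(2,q)$, leaving open the Lorentzian case and the existence of geodesically complete examples. For plane waves, tensors of rank two were studied in \cite{KT,GZ}, and those of ranks three and four were shown to be reducible for generic conformally flat waves in \cite{KS}. Recent work determines the whole algebra $\KK$ for certain symmetric spaces, where it is generated in ranks one and two \cite{DN}. The occurrence of higher generators on Lie groups is Problem 60 of \cite{BKM}.

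The question addressed here is whether the hidden symmetries of a vacuum spacetime are always finitely generated. We consider, for $\lambda>0$, the Ricci-flat metrics
\begin{eqnarray}
\fl g_{\rm I}=2\,du\,dv+dx_1^2+dx_2^2+\frac{\lambda\,(x_2^2-x_1^2)}{u^2}\,du^2, \qquad u>0,\label{gI}\\
\fl g_{\rm II}=2\,du\,dv+dx_1^2+dx_2^2+\frac{4\lambda\,(x_1^2-x_2^2)}{(1+u^2)^2}\,du^2,\qquad u\in\mathbb{R}.\label{gII}
\end{eqnarray}

\begin{theorem}\label{main}
If $1-4\lambda$ and $1+4\lambda$ are squares of rational numbers, then the algebra of Killing tensors is not finitely generated, for $g_{\rm I}$ and for $g_{\rm II}$.
\end{theorem}

\begin{theorem}\label{converse}
For every other $\lambda>0$, the algebra of Killing tensors of $g_{\rm I}$ is generated by the Killing vectors, the metric and at most one further tensor.
\end{theorem}

Theorem \ref{main} applies to infinitely many values, including $\lambda=6/25$, $30/169$ and $60/289$. For $\lambda=6/25$, the metric $g_{\rm I}$ is the Penrose limit of the Schwarzschild singularity \cite{BBOP}. It is notable that $g_{\rm I}$ has no irreducible tensor of rank two besides the metric \cite{KT}. The pulse $g_{\rm II}$, studied in \cite{AP}, is geodesically complete. Four is the lowest possible dimension, since Ricci-flat metrics in lower dimensions are flat.

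The construction comes from the recurrence method of Kalnins, Kress and Miller \cite{KKM}, as used by Post, Tsujimoto and Vinet for exceptional polynomials \cite{PTV}. There, ladder operators with commensurate steps are multiplied to give two symmetries $\Xi_\pm$, and $\Xi_+-\Xi_-$ is divided by a separation constant to give an integral of lower order. We divide by the null momentum of the wave and determine how often this can be done. The way in which finite generation then fails, through a bound which is approached but not attained, is familiar from Hilbert's fourteenth problem \cite{Roberts,DF} and from monomial curves \cite{GNW}. In particular, the count of monomials in Lemma \ref{bound} is in the spirit of Gonz\'alez and Karu \cite{GK}. No result of these last four papers is needed.

Section 2 solves the geodesic equations and gives the general form of a Killing tensor. Theorem \ref{main} is proven in section 3 and Theorem \ref{converse} in section 4. Section 5 contains some closing remarks.

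\section{Two exactly-solvable waves}
Both metrics have the form
\be \fl g=2\,du\,dv+dx_1^2+dx_2^2+W\,du^2,\qquad W=\lambda\left(\frac{\tau'}{\tau}\right)^2(x_2^2-x_1^2),\ee
where $\tau(u)$ and an auxiliary function $\omega(u)$ are given by
\be {\rm I}:\ \ \omega=1,\ \ \tau=u,\qquad\quad {\rm II}:\ \ \omega=1-iu,\ \ \tau=\frac{1+iu}{1-iu}.\ee
They are Ricci-flat because $W$ is harmonic in $x=(x_1,x_2)$. With $\eps=p_v$ and $p=(p_1,p_2)$, the Hamiltonian is
\be\label{H} H=2\eps p_u+p\cdot p-\eps^2W.\ee
Along the flow of $H/2$, the momentum $\eps$ is constant and
\be \dot u=\eps,\qquad \dot x=p,\qquad \dot p=\frac12\eps^2\nabla_xW,\qquad \dot v=p_u-\eps W.\ee
For $\eps\neq0$, the vector $y=\eps x$, as a function of $u$, satisfies $y'=p$ and
\be\label{lin} y_1''=-\lambda\left(\frac{\tau'}{\tau}\right)^2y_1,\qquad y_2''=\lambda\left(\frac{\tau'}{\tau}\right)^2y_2.\ee
These equations are linear, so each geodesic with $\eps\ne0$ meets every hypersurface $u={\rm const}$. Geodesics with $\eps=0$ are straight lines. In particular, $g_{\rm II}$ is complete.

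Since $\omega''=0$ and $\omega^2\tau'$ is constant, the function $\xi_\gamma=\omega\tau^\gamma$ satisfies $\xi_\gamma''=\gamma(\gamma-1)(\tau'/\tau)^2\xi_\gamma$. Choose exponents with
\be \gamma_1(1-\gamma_1)=\lambda,\qquad \gamma_2(1-\gamma_2)=-\lambda.\ee
Taking Wronskians with $y$ gives four Killing vectors, the ladder integrals
\be\label{ladder}\begin{array}{ll}
A=\xi_{\gamma_1}p_1-\eps\xi_{\gamma_1}'x_1,\qquad & B=\xi_{1-\gamma_1}p_1-\eps\xi_{1-\gamma_1}'x_1,\\
P=\xi_{\gamma_2}p_2-\eps\xi_{\gamma_2}'x_2, & Q=\xi_{1-\gamma_2}p_2-\eps\xi_{1-\gamma_2}'x_2.
\end{array}\ee
When $\lambda=1/4$, the function $\xi_{1-\gamma_1}$ is replaced by $\xi_{1/2}\log\tau$. The derivative of $x\cdot p+2\eps v$ along the flow is $H$, so
\be\label{Z} Z=uH-\eps\,(x\cdot p+2\eps v)\ee
is also conserved. This is the Koutras tensor of \cite{KT}. We write $X=(A,B,P,Q)$, and assign degree one to the components of $X$ and degree two to $H$ and $Z$.

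\subsection{The form of a Killing tensor}
We use the standard fact that the Killing equation of each rank is of finite type, see e.g. \cite{Wolf,KM}. For an analytic metric its solutions are analytic, and on a simply connected manifold they extend globally. The results below therefore hold equally on any connected open subset of the spacetime.

\begin{lemma}\label{form}
The functions $\eps,A,B,P,Q,H,Z$ are algebraically independent. The algebra $\KK$ is spanned by those functions $\eps^{-j}F$, with $j\in\mathbb{Z}$ and $F\in\CC[X,H,Z]$ homogeneous, which are polynomial in the momenta.
\end{lemma}
\begin{proof}
The homothety $(x,v)\mapsto(sx,s^2v)$ lifts to phase space with generator
\[ \mathcal{E}=x\cdot\partial_x+2v\partial_v-p\cdot\partial_p-2\eps\partial_\eps.\]
It acts on the finite-dimensional space of Killing tensors of rank $N$, and so satisfies a polynomial equation there. Expand such a tensor $K$ in a Taylor series in $(x,v)$. A term $f(u)x^\alpha v^kp^\beta\eps^lp_u^{r}$ is an eigenfunction of $\mathcal{E}$ with eigenvalue $|\alpha|+2k-|\beta|-2l$. Only finitely many eigenvalues can occur and $|\beta|+l\le N$, so $|\alpha|+2k$ is bounded. Hence $K$ is polynomial in $x$ and $v$.

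On a hypersurface $u=u_0$, with $\eps\ne0$, equations \eref{ladder}, \eref{H} and \eref{Z} can be solved successively for $(x,p)$, $p_u$ and $v$ as polynomials in $\eps^{\pm1},X,H,Z$. This proves the independence and expresses $K$ as such a polynomial on $u=u_0$. Both sides are conserved, so the expression is valid wherever $\eps\neq0$.

If $F$ has degree $D$, then $\eps^{-j}F$ has degree $D-j$ in the momenta and $\mathcal{E}$-eigenvalue $2j-D$. These two numbers determine $j$ and $D$. Hence each such component of $K$ is itself a Killing tensor.
\end{proof}

\section{Infinite generation}
In this section $\lambda$ satisfies the hypothesis of Theorem \ref{main}. Then $0<\lambda<1/4$ and the exponents can be written as
\be \fl\gamma_1=\frac ac,\qquad 1-\gamma_1=\frac bc,\qquad \gamma_2=-\frac mc,\qquad 1-\gamma_2=\frac{c+m}{c},\qquad c=a+b,\ee
where $0<a<b$ are coprime integers and $m>0$ is rational, with
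\be\label{abm} ab=m(c+m).\ee
As a rational root of a monic integer polynomial, $m$ is an integer. In particular,
\be\label{ineq} c<c+m\le ab.\ee
Furthermore, $c$ is odd. Indeed, \eref{abm} is equivalent to $(a-m)(b-m)=2m^2$. If $a$ and $b$ were both odd, then $m$ would be odd and the two sides would differ modulo $4$. The Schwarzschild case is $(a,b,m)=(2,3,1)$.

At $\eps=0$, the integrals $A,B,P,Q$ contain the function $\tau^{1/c}$ to the powers $a$, $b$, $-m$, $c+m$. The products
\be \Xi_+=B^{c+2m}P^{b-a},\qquad \Xi_-=A^{c+2m}Q^{b-a}\ee
therefore agree at $\eps=0$, and $(\Xi_+-\Xi_-)/\eps$ is a Killing tensor. This is the analogue of the reduced integral of \cite{PTV}. To divide by higher powers of $\eps$, we bring in $H$ and $Z$ through the variables
\be \hat u=Z/H,\qquad T=\tau(\hat u),\qquad h=\omega(\hat u)^2H.\ee
These are rational in $H$ and $Z$, with polynomial inverse
\be\label{HZ}\fl {\rm I}:\ \ H=h,\ \ Z=hT,\qquad\quad {\rm II}:\ \ H=\frac h4(1+T)^2,\ \ Z=\frac{ih}4(1-T^2).\ee
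Thus $\CC[X,H,Z]\subset\CC[X,T,h]$. Conversely, any element of the second ring is brought into the first on multiplication by a power of
\be\label{Delta} \fl{\rm I}:\ \ \Delta=H=h,\qquad\quad {\rm II}:\ \ \Delta=H(H-iZ)=\frac{h^2}{8}(1+T)^3.\ee

Give $A,B,P,Q,T,h$ the \emph{weights} $a,\ b,\ -m,\ c+m,\ c,\ 0$. A polynomial is called \emph{even} if it is invariant under $X\mapsto-X$. Let
\be \sigma:\CC[\eps^{\pm1},X,T,h]\to\CC[\eps^{\pm1},A,B]\ee
be the substitution $P=Q=0$, $h=1$, $T=AB$. It is a ring homomorphism which preserves weights and, by Lemma \ref{form} and \eref{HZ}, it is defined on $\KK$. The proof of Theorem \ref{main} consists in comparing the power of $\eps^{-1}$ with the weight in the monomials of $\sigma(\KK)$.

Two elementary facts will be used.
\begin{itemize}
\item[(M)] Fix a weight $d\ge0$ and the parity of $i+l$. Since $a,b$ are coprime and $a+b$ is odd, the corresponding monomials $A^iB^l$ are those for which $0\le l\le d/b$ and $l$ lies in a certain residue class modulo $2a$. Their number is between $\lfloor d/2ab\rfloor$ and $d/2ab+1$. Successive ones have ratio $B^{2a}/A^{2b}$, so they restrict to distinct powers of $z$ both on the line $A=B=z$ and on the hyperbola $A=B^{-1}=z$.
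\item[(V)] Any $N$ distinct integer powers of $z$ are linearly independent modulo $(z-1)^N$, by the Vandermonde determinant. They therefore form a basis for the jets of order $N-1$ at $z=1$.
\end{itemize}

\subsection{A criterion for division}
On the polynomial ring $S=\CC[A,B,P,Q]$ introduce linear coordinates $\pi=(\pi_1,\pi_2)$ and $w=(w_1,w_2)$ by
\be\label{piw}\fl A=\pi_1-aw_1,\quad B=\pi_1-bw_1,\quad P=\pi_2+mw_2,\quad Q=\pi_2-(c+m)w_2,\ee
and put
\be \theta=\pi\cdot\pi-1,\qquad \eta=\pi\cdot w.\ee
Let $\ia_j\subset S$ be the ideal generated by the products $w_1^{k_1}w_2^{k_2}\theta^{k_3}\eta^{k_4}$ with $k_1+k_2+k_3+2k_4\ge j$. Then
\be\label{ideals}\fl \ia_1=(w_1,w_2,\theta),\qquad \ia_i\ia_j\subset\ia_{i+j},\qquad \ia_1^{\,j}\subset\ia_j\subset\ia_1^{\lceil j/2\rceil}.\ee

\begin{lemma}\label{division}
Let $F\in\CC[X,T]$ be even and of weight $d$, and suppose that $F|_{T=1}\in\ia_j$. Let $\widetilde F=h^{D/2}F(X/\sqrt h,T)$, where $D$ is an even integer not less than the degree of $F$ in $X$. Then $\eps^{-j}\Delta^N\widetilde F$ is a Killing tensor for large $N$.
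\end{lemma}
\begin{proof}
For large $N$, the function $\Delta^N\widetilde F$ is a homogeneous element of $\CC[X,H,Z]$, hence a Killing tensor with analytic coefficients. It is enough to show that $\widetilde F=O(\eps^j)$ near one real point of phase space with $\eps=0$ and $p\neq0$. Near such a point $H\ne0$ and
\[ H=p\cdot p+O(\eps),\qquad \hat u=u-\eps\,\frac{x\cdot p}{H}+O(\eps^2).\]
Take the solution of \eref{lin} with $y(u)=\eps x$ and $y'(u)=p$. Let $\hat y$ and $\hat p$ be its value and its derivative at $\hat u$. Then
\[ \hat y=\eps x-\eps\,\frac{x\cdot p}{H}\,p+O(\eps^2),\qquad \hat p=p+O(\eps),\]
and so $\hat y=O(\eps)$, $\hat y\cdot\hat p=O(\eps^2)$ and $\hat p\cdot\hat p-H=O(\eps)$.

The Wronskians \eref{ladder} may be evaluated at $\hat u$. With $t=\tau(\hat u)^{1/c}$, this gives
\[\fl X=\Big(t^a(\hat\pi_1-a\hat w_1),\ t^b(\hat\pi_1-b\hat w_1),\ t^{-m}(\hat\pi_2+m\hat w_2),\ t^{c+m}(\hat\pi_2-(c+m)\hat w_2)\Big),\]
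where
\[ \hat\pi=\omega(\hat u)\,\hat p-\omega'(\hat u)\,\hat y,\qquad \hat w=\frac{\omega(\hat u)\,\tau'(\hat u)}{c\,\tau(\hat u)}\,\hat y.\]
Since $T=t^c$ and $F$ has weight $d$, the function $\widetilde F$ equals $t^dh^{D/2}$ times the value of $F|_{T=1}$ at $(\pi,w)=(\hat\pi,\hat w)/\sqrt h$. At this point, the estimates above give $w=O(\eps)$, $\theta=O(\eps)$ and $\eta=O(\eps^2)$. Every element of $\ia_j$ is therefore $O(\eps^j)$.
\end{proof}

\subsection{Construction of the tensors}
The next lemma provides polynomials to which the criterion applies. The vacuum condition enters through \eref{ineq}.

\begin{lemma}\label{interp}
Let $j\ge1$ and let $\Phi\in S$ be even. There are an even polynomial $F\in\CC[X,T]$ of weight $ab(j+1)$ and a polynomial $\varphi$ with $\varphi(0)=1$ such that
\be F|_{T=1}\equiv\varphi(P^{2c})\,\Phi \pmod{\ia_j}.\ee
\end{lemma}
\begin{proof}
Let $M$ be the even part of $S/\ia_j$. Let $V\subset M$ be the image, at $T=1$, of the even polynomials of weight $ab(j+1)$. Since $P^{2c}T^{2m}$ is even and of weight zero, $V$ is a module over $\CC[\kappa]$, where $\kappa=P^{2c}$.

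The ring $S/\ia_1=\CC[\pi]/(\theta)$, in which $P=\pi_2$, is finite over $\CC[\kappa]$. The ideal $\ia_1$ is nilpotent modulo $\ia_j$, so $M$ is also finite over $\CC[\kappa]$. By Nakayama's lemma applied to $M/V$, it suffices to show that $V$ maps onto $M/\kappa M$.

The ring $S/(\ia_j,\kappa)$ is supported at the two points $\pi=(\pm1,0)$, $w=0$, which are exchanged by $X\mapsto-X$. Its even part $M/\kappa M$ is therefore isomorphic to $R/J$. Here $R$ is the local ring of $S$ at the point $A=B=1$, $P=Q=0$, and $J=\ia_jR+P^{2c}R$.

Put $r=1-AB$. Modulo $P$ we have $\pi_2\equiv-mw_2$, and hence
\[\fl Q\equiv-(c+2m)w_2,\qquad r\equiv-\theta+m^2w_2^2+c\pi_1w_1-abw_1^2,\qquad \pi_1w_1\equiv\eta+mw_2^2.\]
As $\pi_1$ is a unit of $R$, it follows that
\be\label{modP} Q^qr^lw_1^i\in\ia_jR+PR\qquad{\rm whenever}\quad q+l+2i\ge j.\ee
Consider the ideals
\[ J_{s,k}=J+P^{s+1}R+P^s(Q,r)^kR,\qquad 0\le s<2c,\quad 0\le k\le j.\]
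By \eref{modP}, $J_{s,j}=J+P^{s+1}R$, so these ideals form a chain descending from $R$ to $J$. For $k<j$, the quotient $J_{s,k}/J_{s,k+1}$ is generated by the elements $P^sQ^qr^l$ with $q+l=k$. It is annihilated by $P$, $Q$, $r$ and, again by \eref{modP}, by $w_1^{n_k}$, where $n_k=\lceil(j-k)/2\rceil$.

Now $R/(P,Q,r)$ is the local ring of the hyperbola $AB=1$ at $A=B=1$, and $w_1$ is a local parameter on it. The quotient is thus spanned by the elements $P^sQ^qr^lf$, as soon as the functions $f$ span the jets of order $n_k-1$ on the hyperbola. We let $f$ run through the monomials in $A,B$ with the parity of $s+q$ and with weight
\[ d'=ab(j+1)+ms-(c+m)q-cl.\]
By \eref{ineq}, $d'\ge ab(j+1-k)$. By (M), there are at least $\lfloor(j+1-k)/2\rfloor=n_k$ such monomials, and by (V) they span the required jets. Finally, $P^sQ^q(T-AB)^lf$ is even and of weight $ab(j+1)$, so each of these elements comes from $V$. Thus every quotient of the chain is spanned by elements of $V$, and $V$ maps onto $R/J$.
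\end{proof}

For $n\ge1$, apply Lemma \ref{interp} with $j=2n+1$ and $\Phi=\eta^n$. This gives an even polynomial $F_n$ of weight $2ab(n+1)$ with
\be\label{Fn} F_n|_{T=1}\equiv\varphi(P^{2c})\,\eta^n\pmod{\ia_{2n+1}}.\ee
In particular $F_n|_{T=1}\in\ia_{2n}$. By Lemma \ref{division},
\be\label{Kn} K_n=\eps^{-2n}\Delta^N\widetilde F_n\ee
is a Killing tensor for a suitable $N$ depending on $n$.

We check that $\sigma(F_n)\neq0$. On the curve $P=Q=0$, $AB=1$ we have $\pi_2=w_2=0$. There $\eta=\pi_1w_1$ has a simple zero at $A=B=1$, while the elements of $\ia_{2n+1}$ vanish to order at least $n+1$ by \eref{ideals}. By \eref{Fn}, the restriction of $\sigma(F_n)$ to $AB=1$ has a zero of order exactly $n$, and so it is not identically zero.

Since $\sigma(\Delta)$ has a nonzero constant term by \eref{Delta}, we conclude that $\sigma(K_n)$ contains a monomial
\be\label{sharp} \eps^{-2n}A^iB^l\qquad{\rm with}\qquad ai+bl=2ab(n+1).\ee

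\subsection{A bound on the number of divisions}
In \eref{sharp}, the ratio of the weight to the power of $\eps^{-1}$ tends to $ab$. We now show that no Killing tensor reaches this value.

\begin{lemma}\label{bound}
If $K\in\KK$ and $\eps^{-j}A^iB^l$ occurs in $\sigma(K)$ with $j\ge1$, then $ai+bl>ab\,j$.
\end{lemma}
\begin{proof}
By Lemma \ref{form}, we may assume that $K=\eps^{-j}F$ with $F\in\CC[X,H,Z]$ homogeneous. Write $F$ in terms of $X,T,h$ by \eref{HZ} and set $P=Q=0$, $h=1$. The result is a polynomial $f(A,B,T)$ of definite parity in $(A,B)$. Let $f_d$ be its component of weight $d$. We must show that $f_d(A,B,AB)\ne0$ implies $d>ab\,j$.

Fix $u$ and $\alpha,\beta\in\CC$. For small $\eps$, define $\hat u=u+O(\eps^2)$ by $\tau(\hat u)=\tau(u)(1+\eps^2\beta)$ and put $H=\omega(\hat u)^{-2}$. Consider the point with $x_1=x_2=p_2=0$ and
\[ p_1=\frac{1+\eps\alpha}{\omega(u)},\qquad p_u=\frac{H-p_1^2}{2\eps},\qquad v=\frac{H\,(u-\hat u)}{2\eps^2}.\]
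Complex values are allowed, since $K$ is polynomial in $v$ and the momenta. These coordinates remain bounded as $\eps\to0$, so $F=O(\eps^j)$. At this point the Hamiltonian takes the value $H$ and $Z=\hat uH$. Thus $P=Q=0$, $h=1$ and, with $t=\tau(u)^{1/c}$,
\[ F=\sum_d t^d\,f_d(1+\eps\alpha,\,1+\eps\alpha,\,1+\eps^2\beta).\]
Since $t$ takes infinitely many values as $u$ varies, each term of the sum is $O(\eps^j)$.

Let $G=f_d^2$, which is even and of weight $2d$. The Taylor expansion of $G(z,z,T)$ at $z=T=1$ contains only terms $(z-1)^\mu(T-1)^\nu$ with $\mu+2\nu\ge2j$. Hence, for some constant $C$,
\[ G(z,z,T)=C\,(T-1)^j+{\rm terms\ of\ total\ degree\ greater\ than}\ j.\]
The polynomials $G_0=G(A,B,AB)$ and $G_1=(\partial_TG)(A,B,AB)$ therefore satisfy
\begin{eqnarray}
G_0(z,z)=C\,(z^2-1)^j+O\big((z-1)^{j+1}\big),\label{G0}\\
G_1(z,z)=jC\,(z^2-1)^{j-1}+O\big((z-1)^{j}\big).\label{G1}
\end{eqnarray}

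Suppose that $G_0\ne0$ and $d\le ab\,j$. By \eref{G0} and (V), $G_0$ has at least $j+1$ monomials. By (M), this forces $d=ab\,j$. The even monomials of weight $2ab\,j$ are
\be\label{list} A^{2b(j-k)}B^{2ak},\qquad 0\le k\le j.\ee
There are exactly $j+1$ of them, so $G_0(z,z)$ cannot vanish to order $j+1$ at $z=1$. Hence $C\ne0$. By \eref{G1}, $G_1(z,z)$ then has a zero of order exactly $j-1$, so $G_1$ has at least $j$ monomials. On the other hand, $AB\,G_1$ is even, of weight $2ab\,j$ and divisible by $AB$. It can only involve the $j-1$ monomials \eref{list} with $0<k<j$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $\KK$ has a finite set of generators. Their images under $\sigma$ involve finitely many monomials $\eps^{-j}A^iB^l$. By Lemma \ref{bound}, there is a $\delta>0$ such that all of these satisfy
\be\label{cone} ai+bl\ge(ab+\delta)\,j,\ee
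the inequality being automatic for $j\le0$. Condition \eref{cone} is preserved under products, so it holds for every monomial occurring in $\sigma(\KK)$. Applied to \eref{sharp}, it gives
\[ 2ab(n+1)\ge2n(ab+\delta),\]
that is, $n\delta\le ab$ for all $n\geq1$. This is impossible, and so $\KK$ is not finitely generated. \qed

\section{Irrational exponents}
We now prove Theorem \ref{converse}. The metric is $g_{\rm I}$, and at least one of the numbers $k_i=1-2\gamma_i$ is not rational. Here $k_1^2=1-4\lambda$ and $k_2^2=1+4\lambda$. The boost $L=up_u-\eps v$ is a Killing vector, and direct substitution gives
\be\label{boost} Z=AB+PQ+2\eps L,\ee
with $AB$ replaced by $A^2$ if $\lambda=1/4$.

Denote restriction to $\eps=0$ by a bar. The field generated by $\bar A,\bar B,\bar P,\bar Q,\bar H$ contains $u=\bar Z/\bar H$, by \eref{boost}. It also contains $\bar Q/\bar P=u^{k_2}$ and $\bar B/\bar A=u^{k_1}$, the latter being replaced by $\log u$ if $\lambda=1/4$. Moreover, $\bar A$ and $\bar P$ are $p_1$ and $p_2$ multiplied by functions of $u$. The transcendence degree is therefore at least four, and it is five if $\lambda=1/4$. The ideal of relations among the five functions is prime and homogeneous, so it is either zero or generated by one homogeneous polynomial $G(X,H)$. In the second case, $K=G/\eps$ is a Killing tensor.

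We claim that $\bar K$ depends on $x$. The coefficient of $x_i$ in $\bar K$ is $-\overline{D_iG}/(up_i)$, where
\[\fl D_1=\gamma_1A\partial_A+(1-\gamma_1)B\partial_B,\qquad D_2=\gamma_2P\partial_P+(1-\gamma_2)Q\partial_Q.\]
If both coefficients vanish, then $G$ divides $D_1G$ and $D_2G$, so the hypersurface $G=0$ is invariant under both flows. It follows that $G$ vanishes on the functions
\[ u_1^{\gamma_1}p_1,\quad u_1^{1-\gamma_1}p_1,\quad u_2^{\gamma_2}p_2,\quad u_2^{1-\gamma_2}p_2,\quad p_1^2+p_2^2\]
of four independent variables. Say that $k_1$ is not rational, the other case being symmetric. The first two of these functions and $p_1^2$ generate a field containing $u_1$ and $u_1^{k_1}$, so they are algebraically independent. The third and fourth are independent functions of $(u_2,p_2)$. Hence all five are algebraically independent, which contradicts $G\ne0$.

Let $\KK'=\CC[\eps,X,H,L,K]$, with $K$ omitted if there is no relation. The function $\bar L=up_u$ is transcendental over the functions of $(u,p)$, and $\bar K$ is transcendental over the functions of $(u,p,p_u)$. A polynomial in $X,H,L,K$ which vanishes at $\eps=0$ is therefore a multiple of $G=\eps K$, or is zero if there is no relation. Thus $\KK'\cap\eps\KK=\eps\KK'$. By Lemma \ref{form} and \eref{boost}, every Killing tensor lies in $\KK'$ after multiplication by a power of $\eps$. Removing the factors of $\eps$ one at a time gives $\KK=\KK'$. \qed

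\section{Conclusions}
We have shown that the Killing tensors of a four-dimensional vacuum spacetime need not be finitely generated, even when the spacetime is homogeneous, as is $g_{\rm I}$, or geodesically complete, as is $g_{\rm II}$. In particular, the question of \cite{CG} has a positive answer in Lorentzian signature, with unbounded rank for a single metric. Within the family $g_{\rm I}$, Theorems \ref{main} and \ref{converse} decide finite generation for every value of the parameter.

Theorem \ref{main} extends to vacuum spacetimes of every higher dimension by taking products with Euclidean space, since restriction to a factor maps the Killing tensors of the product onto those of the factor. The proof also applies to the totally geodesic hypersurface $x_2=0$. Lemmas \ref{form} and \ref{bound} hold there with $P$ and $Q$ omitted, and the tensors $K_n$ restrict to it. This gives three-dimensional Lorentzian examples, which are not Ricci-flat.

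Irreducibility is meant throughout in the usual polynomial sense. By Lemma \ref{form}, the new tensors are rational functions of integrals of ranks one and two, so they give no further functionally independent constants of motion. We have not determined the exact set of ranks in which irreducible tensors occur, nor whether finitely many tensors generate $\KK$ when Poisson brackets are also allowed.

\end{document}
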